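\documentclass[12pt]{amsart}
\usepackage{amssymb,euscript,fullpage}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\be}{{\mathfrak b}}
\newcommand{\te}{{\mathfrak t}}
\newcommand{\ut}{{\mathfrak u}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\tn}{\tilde{\mathfrak n}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\ka}{{\mathfrak c}}
\newcommand{\ce}{{\mathfrak k}}
\newcommand{\z}{{\mathfrak z}}
\newcommand{\gS}{{\EuScript S}}
\newcommand{\cK}{{\EuScript K}}
\newcommand{\cH}{{\EuScript H}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\tz}{\tilde\zeta}
\newcommand{\curle}{\preccurlyeq}
\DeclareMathOperator{\ind}{ind}
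\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Invariants of nilradicals]{The Poisson centre and $U$-invariants of nilradicals: a short proof, and freeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\n$ be the nilradical of a standard parabolic subalgebra of a complex simple Lie algebra. Panyushev proved that the algebra $\gS(\n)^U$ is polynomial and equals the Poisson centre of the optimisation of $\n$. We give a short self-contained proof, based on a single computation at the cascade point, that works for every $\be$-stable ideal of $\ut$. The same computation yields the results on generic stabilisers, the Frobenius semiradical, and square integrability. By a separate case-free argument, we show that $\gS(\n)$ is always a free $\gS(\n)^U$-module, as Panyushev conjectured.
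\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
Fix a simply connected complex simple group $G$ and a Borel subgroup $B=TU$, with Lie algebras $\g$ and $\be=\te\oplus\ut$. Consider the nilradical $\n\subset\ut$ of a parabolic subalgebra containing $\be$. Some roots of the Kostant cascade $\cK$ are roots of $\n$, and they form a set $\cK(\n)$. The largest nilradical with the same set of cascade roots is the \emph{optimisation} $\tn$ of $\n$. Put $N=\exp\n$ and $\tilde N=\exp\tn$. The main result of Panyushev on the invariants of $\n$ \cite[Theorem 6.4]{P} says that
\begin{equation}\label{eq:main}
  \gS(\n)^U=\gS(\n)^{\tilde N}=\gS(\tn)^U=\gS(\tn)^{\tilde N}.
\end{equation}
It also says that this is a polynomial algebra in $\#\cK(\n)=\ind\tn$ variables, and that the Poisson centre $\gS(\n)^N$ has transcendence degree $\#\cK(\n)+\dim(\tn/\n)$. Our first aim is a simpler proof of the whole statement.

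\subsection{}
The proof in \cite{P} handles the algebras in \eqref{eq:main} separately. It starts from Joseph's results on the dense orbit and the index \cite{J}. Polynomiality is obtained from \cite[Section 4]{P17}, applied both to $B$ and to a Frobenius envelope of $\n$ \cite[Prop.\,5.1]{CP}. The passage from $\tn$ to $\n$ uses a theorem on subalgebras with the same value of $\dim+\ind$ \cite[Prop.\,5.5]{CP}. The passage from $\tilde N$ to $U$ uses a density theorem, a comparison of orbit dimensions, and the algebraic closedness of algebras of invariants.

We invoke none of these results. All four algebras lie between $\gS(\n)^U$ and $\gS(\tn)^{\tilde N}$, so only one inclusion is at stake. Lying in $\gS(\n)$ and being $U$-invariant are both linear conditions on the differential of a polynomial, and they can be tested on a dense orbit. At the cascade point, the differential of a $\tilde N$-invariant is a combination of cascade root vectors, and these visibly satisfy both conditions. Apart from elementary facts on roots and algebraic groups, the only outside input is Rosenlicht's theorem, which is used to count generators. The argument proves \eqref{eq:main} for any $\be$-stable ideal of $\ut$.

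\subsection{}
The individual ingredients are classical. For $\n=\ut$, the theorem is due to Joseph \cite{J} and Kostant \cite{K1}, and Kostant's proof is the closest predecessor of ours. We take from it the pairing of ``twin'' roots \cite[Lemmas 2.1, 2.2]{K1} and the use of unique factorisation \cite[Theorem 3.6]{K1}. The fact that differentials of invariants lie in stabilisers also underlies Ooms' inclusion $\gS(\q)^\q\subset\gS(\cF(\q))$, where $\cF(\q)$ is the Frobenius semiradical, see \cite[Remark 8]{O}. Whatever we need of these ideas is proved below. The simplification consists in obtaining the dense orbit, the two indices, and all of \eqref{eq:main} from one formula, Eq.~\eqref{eq:key}.

\subsection{}
It is also proved in \cite[Theorem 8.6]{P} that $\gS(\n)$ is a free $\gS(\n)^U$-module whenever $\n$ has a commutative polarisation. That proof relies on the classification of such nilradicals and goes through the simple types. Freeness for all nilradicals is stated as \cite[Conjecture 8.7]{P}. We prove this conjecture by a uniform argument, which makes the classification unnecessary here.

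\subsection{Structure of the article}
Section~\ref{s:prelim} sets up the cascade. The proof of the main theorem is completed in Section~\ref{s:main}, and it does not depend on what follows. Section~\ref{s:stab} recovers the general results of \cite{P} on stabilisers, and Section~\ref{s:free} is devoted to freeness.

\smallskip
\underline{Main notation}.
\begin{itemize}
\item[--] $\Delta\supset\Delta^+\supset\Pi$ are the roots, positive roots, and simple roots, and $\theta$ is the highest root;
\item[--] $e_\gamma$ spans the root space $\g_\gamma$, and $\Delta(\n)$ is the set of roots of $\n$;
\item[--] $[\gamma:\alpha]$ is the coefficient of $\alpha\in\Pi$ in $\gamma$, and $\supp\gamma=\{\alpha\mid[\gamma:\alpha]\ne0\}$;
\item[--] $\gamma\curle\delta$ means that $[\gamma:\alpha]\le[\delta:\alpha]$ for all $\alpha\in\Pi$;
\item[--] an \emph{ideal} is a $\be$-stable subspace of $\ut$, that is, the sum of the root spaces of an upper set in $(\Delta^+,\curle)$;
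\item[--] $\gS(\q)=\BC[\q^*]$ is the symmetric algebra of $\q$, and $\q^\xi$ is the stabiliser of $\xi$ in $\q$.
\end{itemize}

\section{Preliminaries on the cascade and ideals}\label{s:prelim}

\subsection{The cascade and twin roots}
Given a set of simple roots, record the highest root $\beta$ of each of its connected components, and repeat with the simple roots of that component that are orthogonal to $\beta$. If we start from $\Pi$, the recorded roots form the \emph{cascade} $\cK$. Thus each $\beta\in\cK$ is the highest root of the irreducible subsystem $\Delta\langle\beta\rangle$ with basis $\supp\beta$. Put
\[
   \cH_\beta=\{\gamma\in\Delta\langle\beta\rangle^+\mid(\gamma,\beta)>0\}.
\]
As $\beta$ is dominant for $\Delta\langle\beta\rangle$, the other roots in $\Delta\langle\beta\rangle^+$ are exactly those supported on simple roots orthogonal to $\beta$. By induction, the cascade roots are pairwise orthogonal, $\Delta^+=\bigsqcup_{\beta\in\cK}\cH_\beta$, and each $\Delta\langle\beta\rangle^+$ is a union of parts of this partition. Write $\hat\gamma=\beta$ if $\gamma\in\cH_\beta$.

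\begin{lm}[{cf.~\cite[Lemma 2.1]{K1}}]\label{l:twin}
For $\beta\in\cK$ and $\gamma\in\Delta^+$, one has $\beta-\gamma\in\Delta^+$ if and only if $\gamma\in\cH_\beta\setminus\{\beta\}$.
\end{lm}
\begin{proof}
If $\gamma\in\cH_\beta\setminus\{\beta\}$, then $\beta-\gamma$ is a root because $(\gamma,\beta)>0$, and it is positive because $\gamma\curle\beta$. Conversely, let $\beta=\gamma+\delta$ with $\delta\in\Delta^+$. Then $\gamma,\delta\in\Delta\langle\beta\rangle$. Since $\beta$ is a long root of this system and $\delta\ne\beta$, we have $(\delta,\beta)<(\beta,\beta)$. Hence $(\gamma,\beta)>0$.
\end{proof}

Consequently, $\gamma\mapsto\gamma':=\hat\gamma-\gamma$ is an involution of each $\cH_\beta\setminus\{\beta\}$. The sum of two positive roots belongs to $\cK$ precisely when they are \emph{twins} $\gamma,\gamma'$.

\subsection{The optimisation}
If $\gamma\curle\beta\in\cK$, then $\gamma\in\Delta\langle\beta\rangle^+$, so $\cH_{\hat\gamma}\subset\Delta\langle\beta\rangle^+$ and $\hat\gamma\curle\beta$. Thus $\hat\gamma$ is the least cascade root above $\gamma$, and the map $\gamma\mapsto\hat\gamma$ is monotone. For an ideal $\n$, put $\cK(\n)=\cK\cap\Delta(\n)$ and define $\tn$ by
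\[
   \Delta(\tn)=\{\gamma\in\Delta^+\mid\hat\gamma\in\Delta(\n)\}=\bigsqcup_{\beta\in\cK(\n)}\cH_\beta .
\]
By monotonicity, $\tn$ is an ideal. It contains $\n$, because $\gamma\curle\hat\gamma$. For a nilradical, this is the optimisation as defined in \cite[2.3]{P}.

\subsection{The index}
The minimum of $\dim\q^\xi$ over $\xi\in\q^*$ is denoted by $\ind\q$. The points where it is attained are \emph{regular}, and they form a dense open set. By Rosenlicht's theorem, the transcendence degree of the field of invariants of an action on an irreducible variety is the minimal codimension of an orbit. For a unipotent group acting linearly, that field is the fraction field of the algebra of invariants. (See \cite[2.3, 3.2]{PV} for both facts.) Hence, for a unipotent group $Q$ with Lie algebra $\q$,
\begin{equation}\label{eq:ros}
   \trdeg\gS(\q)^Q=\ind\q .
\end{equation}

\section{The cascade point and the Poisson centre}\label{s:main}

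Let $\n$ be an ideal, and let $\{e^*_\gamma\}$ be the basis of $\tn^*$ dual to the root vectors. Put
\[
  \tz=\sum_{\beta\in\cK(\n)}e_\beta^*\in\tn^*,\qquad \zeta=\tz|_\n,\qquad
  \ka=\bigoplus_{\beta\in\cK(\n)}\g_\beta\subset\n,\qquad \Gamma=\Delta(\tn)\setminus\cK .
\]
The set $\Gamma$ is a union of pairs of twins. For $\gamma\in\Delta^+$ and $\delta\in\Delta(\tn)$, the number $\tz([e_\gamma,e_\delta])$ is nonzero exactly when $\gamma+\delta\in\cK(\n)$. So, by Lemma~\ref{l:twin},
\begin{equation}\label{eq:key}
   \tz([e_\gamma,e_\delta])\ne0\quad\Longleftrightarrow\quad\gamma\in\Gamma\ \text{ and }\ \delta=\gamma'.
\end{equation}

\begin{prop}\label{p:point}
\leavevmode
\begin{itemize}
\item[\sf(i)] The orbits $\tilde NT{\cdot}\tz\subset\tn^*$ and $\tilde NT{\cdot}\zeta\subset\n^*$ are open. In particular, $\tz$ and $\zeta$ are regular.
\item[\sf(ii)] One has $\tn^{\tz}=\ka$ and $\tz([\ut,\ka])=0$.
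\item[\sf(iii)] If $\n$ is a nilradical, then
$\n^\zeta=\tn^\zeta=\ka\oplus\bigoplus_{\delta\in\Delta(\tn)\setminus\Delta(\n)}\g_{\delta'}$.
\end{itemize}
\end{prop}
\begin{proof}
{\sf(i)} By \eqref{eq:key}, $\g_\gamma{\cdot}\tz=\BC e^*_{\gamma'}$ for $\gamma\in\Gamma$. Since the cascade is linearly independent, $\te{\cdot}\tz$ is the span of the $e_\beta^*$ with $\beta\in\cK(\n)$. Hence $(\tn+\te){\cdot}\tz=\tn^*$, and restriction gives $(\tn+\te){\cdot}\zeta=\n^*$. The sets of regular points are open and $B$-stable, so they contain these orbits.

{\sf(ii)} This is immediate from \eqref{eq:key}.

{\sf(iii)} Restriction to $\n$ kills the $e^*_\delta$ with $\delta\notin\Delta(\n)$ and keeps the others linearly independent. This gives the formula for $\tn^\zeta$. The roots outside a nilradical are closed under addition, and $\delta+\delta'\in\Delta(\n)$. So $\delta\notin\Delta(\n)$ forces $\delta'\in\Delta(\n)$, and hence $\tn^\zeta\subset\n$.
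\end{proof}

\begin{thm}\label{t:main}
Let $\n$ be any ideal. Then
\begin{itemize}
\item[\sf(i)] $\gS(\n)^U=\gS(\n)^{\tilde N}=\gS(\tn)^U=\gS(\tn)^{\tilde N}$;
\item[\sf(ii)] this algebra is freely generated by the irreducible $B$-semi-invariants in $\gS(\n)$, taken up to scalars; they are homogeneous, and their number is $\#\cK(\n)=\ind\tn$;
\item[\sf(iii)] if $\n$ is a nilradical, then $\trdeg\gS(\n)^N=\ind\n=\#\cK(\n)+\dim(\tn/\n)$.
\end{itemize}
\end{thm}
\begin{proof}
{\bf 1}$^o$. For {\sf(i)}, it is enough to show that every $f\in\gS(\tn)^{\tilde N}$ lies in $\gS(\n)^U$. For $\xi\in\tn^*$, the differential $d_\xi f$ is an element of $\tn$, and the Leibniz rule gives
\[
    (x{\cdot}f)(\xi)=\xi([x,d_\xi f])\qquad(x\in\ut).
\]
Taking $x\in\tn$, we see that $d_\xi f\in\tn^\xi$. If $\xi=b{\cdot}\tz$ with $b\in B$, then $\tn^\xi=\Ad(b)\ka$. Since $\n$ and $\ut$ are $B$-stable, Proposition~\ref{p:point}{\sf(ii)} yields
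\[
    d_\xi f\in\n\qquad\text{and}\qquad\xi([\ut,d_\xi f])=0 .
\]
The orbit $B{\cdot}\tz$ is dense, so both relations hold for all $\xi$. The first says that $\partial f/\partial e_\gamma=0$ for $\gamma\notin\Delta(\n)$, that is, $f\in\gS(\n)$. The second says that $f$ is $U$-invariant.

{\bf 2}$^o$. The algebra $\gS(\n)^U$ is the span of the $B$-semi-invariants. As $B$ is connected, the irreducible factors of a semi-invariant are again semi-invariants, so the irreducible ones generate $\gS(\n)^U$. Two semi-invariants of the same weight are proportional, since their ratio is constant on the dense orbit $B{\cdot}\zeta$. In particular, each semi-invariant is homogeneous. By unique factorisation, distinct monomials in the irreducible semi-invariants are not proportional. They therefore have distinct weights and are linearly independent. Thus the generators are algebraically independent.

{\bf 3}$^o$. By {\sf(i)}, \eqref{eq:ros}, and Proposition~\ref{p:point}, the number of generators is $\ind\tn=\dim\ka=\#\cK(\n)$. Likewise, for a nilradical, $\trdeg\gS(\n)^N=\ind\n=\dim\n^\zeta=\#\cK(\n)+\dim(\tn/\n)$.
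\end{proof}

\begin{ex}
Let $\n\subset\mathfrak{sl}_4$ be spanned by all matrix units $e_{ij}$, $i<j$, except $e_{12}$. Then $\tn=\ut$ and $\ka=\langle e_{14},e_{23}\rangle$. The twin pairs correspond to $\{e_{12},e_{24}\}$ and $\{e_{13},e_{34}\}$. Removing $e_{12}$ puts its twin into the stabiliser, so $\n^\zeta=\langle e_{14},e_{23},e_{24}\rangle$. The algebra \eqref{eq:main} is $\BC[e_{14},\,e_{13}e_{24}-e_{14}e_{23}]$, whereas $\gS(\n)^N$ also contains $e_{24}$.
\end{ex}

\section{Generic stabilisers, the Frobenius semiradical, and square integrability}\label{s:stab}

Here $\n$ is a nonzero nilradical. Proposition~\ref{p:point}{\sf(iii)} is already the description of $\n^\zeta$ given in \cite[Theorem 4.4]{P}. We now derive \cite[Theorem 4.7, Prop.\,4.1, Theorem 7.2]{P} from it. Parts {\sf(iii)} and {\sf(iv)} below are deduced in essentially the same way as in \cite{P}.

For a linear action, a point (or its stabiliser) is \emph{generic} if the stabilisers of all points in some Zariski neighbourhood of it are conjugate. The \emph{Frobenius semiradical} $\cF(\n)$ is the sum of the stabilisers of all regular points of $\n^*$. Let $\ce=\te{\cdot}\zeta$ be the span in $\n^*$ of the $e_\beta^*$ with $\beta\in\cK(\n)$.

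\begin{thm}
\leavevmode
\begin{itemize}
\item[\sf(i)] $\tilde N{\cdot}\ce$ is dense in $\n^*$, and $N{\cdot}\ce$ has codimension $\dim(\tn/\n)$.
\item[\sf(ii)] $\n^\zeta$ is a generic stabiliser for the action of $\tilde N$ on $\n^*$.
\item[\sf(iii)] The action of $N$ on $\n^*$ has a generic point if and only if $\zeta$ is one.
\item[\sf(iv)] $\cF(\n)$ is the smallest $\be$-stable subspace containing $\n^\zeta$.
\end{itemize}
\end{thm}
\begin{proof}
{\sf(i)} The orbit $T{\cdot}\zeta$ is dense in $\ce$, so the first claim follows from Proposition~\ref{p:point}{\sf(i)}. By \eqref{eq:key}, $\n{\cdot}\zeta\cap\ce=0$. Hence $NT{\cdot}\zeta$ has codimension $\dim\n^\zeta-\dim\ce=\dim(\tn/\n)$.

{\sf(ii)} The space $\tn^\zeta=\n^\zeta$ is $T$-stable. So, for $u\in\tilde N$ and $t\in T$, the stabiliser of $ut{\cdot}\zeta$ in $\tn$ is $\Ad(u)\n^\zeta$. These points form an open set.

{\sf(iii)} The set of generic points is open and $B$-stable. If it is nonempty, it contains $B{\cdot}\zeta$.

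{\sf(iv)} The subspace in question is $\mathfrak m=\sum_{b\in B}\n^{b\cdot\zeta}\subset\cF(\n)$. On the regular set, $\xi\mapsto\n^\xi$ is a morphism to a Grassmannian, so the condition $\n^\xi\subset\mathfrak m$ is closed there. It holds on $B{\cdot}\zeta$, and therefore at every regular point.
\end{proof}

Put $\deg\gamma=\sum_{\alpha\in\Pi\cap\Delta(\n)}[\gamma:\alpha]$ and $d=\deg\theta$. It is standard that the centre $\z(\n)$ is the sum of the root spaces of degree $d$. The algebra $\n$ is called \emph{square integrable} if $\ind\n=\dim\z(\n)$.

\begin{thm}
The nilradical $\n$ is square integrable if and only if all roots in $\cK(\n)$ have degree $d$. In that case, $d\le2$.
\end{thm}
\begin{proof}
As $\zeta$ is regular and $\z(\n)\subset\n^\zeta$, square integrability means that all roots of $\n^\zeta$ have degree $d$. If $\delta\in\Delta(\tn)\setminus\Delta(\n)$, then $\deg\delta=0$ and $\deg\delta'=\deg\hat\delta$. The criterion now follows from Proposition~\ref{p:point}{\sf(iii)}.

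Take $\beta$ minimal in $\cK(\n)$. Every $\alpha\in\supp\beta$ has $\langle\alpha,\beta^\vee\rangle\ge0$. If also $\alpha\in\Delta(\n)$, then $\hat\alpha=\beta$ by minimality, so $\langle\alpha,\beta^\vee\rangle\ge1$. Hence $2=\langle\beta,\beta^\vee\rangle\ge\deg\beta=d$.
\end{proof}

\section{Equidimensionality of the quotient morphism}\label{s:free}

We show that $\gS(\n)$ is free over $\gS(\n)^U$ by regarding the invariants as functions on $\g^*$. This allows us to move them by $G$ and to estimate their common zero set on the flag variety.

Put $m=\#\cK$. For a dominant weight $\lambda$, let $\Sigma(\lambda)=\{\alpha\in\Pi\mid(\lambda,\alpha)\ne0\}$. We call dominant weights \emph{disjoint} if their sets $\Sigma(\lambda)$ are nonempty and pairwise disjoint. The first lemma is the construction of Lipsman and Wolf \cite{LW}, in the corrected form due to Kostant \cite[Theorem 9]{K2}.

\begin{lm}\label{l:LW}
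There are nonzero $B$-semi-invariants $F_1,\dots,F_m\in\gS(\ut)$ with disjoint weights.
\end{lm}
\begin{proof}
The longest element $w_0$ of the Weyl group is the product of the reflections in the cascade roots \cite[Prop.\,1.10]{K1}. So the fixed space of $-w_0$ has dimension $m$, and $-w_0$ has $m$ orbits on the set of fundamental weights. It therefore suffices to construct a semi-invariant of weight $\varpi-w_0\varpi$ for each fundamental weight $\varpi$.

Let $V$ be the simple module with highest weight $\varpi$, and let $v\in V$ and $v'\in V^*$ be highest vectors. Then $\langle v',v\rangle=0$. Choose the least $k\ge1$ for which the multilinear form $\langle v',x_1\cdots x_kv\rangle$ on $\g$ is nonzero. By minimality, this form is symmetric and vanishes when $x_k\in\be$. Hence $F(x)=\langle v',x^kv\rangle$ is a nonzero polynomial on $\g/\be\simeq\ut^*$. For $b\in B$, we have $(b{\cdot}F)(x)=\langle bv',x^kbv\rangle$, so $F$ has weight $\varpi-w_0\varpi$.
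\end{proof}

The link between disjoint weights and equidimensionality is known for spherical varieties, from the work of Panyushev \cite{P99} and Avdeev \cite{A}. We need it in the following form.

\begin{lm}\label{l:flag}
Let $V_1,\dots,V_m$ be simple $G$-modules with disjoint highest weights $\lambda_i$ and highest vectors $v_i$. For any nonzero $\ell_i\in V_i^*$, the set
\[
    X(\ell)=\{gB\in G/B\mid\ell_i(gv_i)=0\ \text{ for all } i\}
\]
has codimension at least $m$ in $G/B$.
\end{lm}
\begin{proof}
Since $G/B$ is complete, the points $\ell\in\prod_i\mathbb P(V_i^*)$ with $\dim X(\ell)>\dim G/B-m$ form a closed $G$-stable set. If this set is nonempty, then it contains a point $\ell$ fixed by the opposite Borel subgroup $B^-$. For such $\ell$, each $\ell_i$ is nonzero on $v_i$ and vanishes on the other weight spaces. So $X(\ell)$ is the union of the cells $B^-wB/B$ such that $w\lambda_i\ne\lambda_i$ for all $i$. A reduced word for such a $w$ involves a simple root from each $\Sigma(\lambda_i)$, so $w$ has length at least $m$. This length is the codimension of the cell, which is a contradiction.
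\end{proof}

Next we use three standard facts about nilpotent orbits $\cO\subset\g$. There are finitely many of them, and $\dim(\cO\cap\ut)=\frac12\dim\cO$ \cite[3.2, 3.3]{CG}. If $\cO\ne\{0\}$, then $\dim\cO\ge2h^\vee-2$, where $h^\vee$ is the dual Coxeter number \cite{W}. Note that $h^\vee-1\ge\rk\g$, because $h^\vee-1$ is the height of the coroot $\theta^\vee$.

\begin{lm}\label{l:bad}
The set $Y=\{\xi\in\g^*\mid\g^\xi\cap\ut\ne0\}$ has codimension at least $\rk\g$.
\end{lm}
\begin{proof}
Let $\cO$ be a nonzero nilpotent orbit. The pairs $(y,\xi)\in(\cO\cap\ut)\times\g^*$ with $y{\cdot}\xi=0$ form a variety of dimension
\[
   \tfrac12\dim\cO+(\dim\g-\dim\cO)\le\dim\g-\rk\g .
\]
The projections of these finitely many varieties to $\g^*$ cover $Y$.
\end{proof}

\begin{thm}\label{t:free}
For every ideal $\n$, the algebra $\gS(\n)$ is a free $\gS(\n)^U$-module. In particular, for every nilradical $\n$, the algebra $\gS(\tn)$ is free over its Poisson centre.
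\end{thm}
\begin{proof}
{\bf 1}$^o$. Let $Z\subset\g^*$ be the common zero set of the polynomials $F_1,\dots,F_m$ of Lemma~\ref{l:LW}. We claim that $\dim Z\le\dim\g-m$. Let $R$ be the $G$-stable open set of those $\xi\in\g^*$ for which no $F_i$ vanishes identically on $G{\cdot}\xi$.

The annihilator in $\ut$ of the tangent space $\g{\cdot}\xi$ is $\g^\xi\cap\ut$. So, if $\xi\notin Y$, then the restriction map $G{\cdot}\xi\to\ut^*$ is dominant, and hence $\xi\in R$. By Lemma~\ref{l:bad}, $\dim(Z\setminus R)\le\dim\g-\rk\g\le\dim\g-m$.

Now consider
\[
    \{(g,\xi)\in G\times R\mid g^{-1}{\cdot}\xi\in Z\}\simeq G\times(Z\cap R).
\]
Its fibre over $\xi\in R$ is given by the equations $(g{\cdot}F_i)(\xi)=0$. Each $F_i$ is the highest vector of a simple submodule $V_i\subset\gS(\g)$, and evaluation at $\xi$ is a nonzero linear form on $V_i$. By Lemma~\ref{l:flag}, the fibre has dimension at most $\dim G-m$. Therefore $\dim(Z\cap R)\le\dim\g-m$, and the claim is proved.

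{\bf 2}$^o$. Let $f_1,\dots,f_m$ be the homogeneous generators of $\gS(\ut)^U$ provided by Theorem~\ref{t:main}. The $F_i$ are polynomials in them without constant term, so the common zero set of $f_1,\dots,f_m$ in $\g^*$ lies in $Z$. Hence they form a regular sequence in $\gS(\g)$, and by homogeneity so does any subset of them.

The generators of $\gS(\n)^U$ are irreducible $B$-semi-invariants, and they remain irreducible in $\gS(\ut)$. So, up to scalars, they are among the $f_i$. As $\gS(\g)$ is a polynomial ring over $\gS(\n)$, they form a regular sequence in $\gS(\n)$. A polynomial ring is free over the subalgebra generated by a homogeneous regular sequence, and this proves the first assertion. The second follows from Theorem~\ref{t:main}{\sf(i)}.
\end{proof}

\end{document}
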